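\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Mcg}{Mcg}
\DeclareMathOperator{\Out}{Out}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cd}{\mathcal{C}^\dagger}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\mk}{\mathbf{m}}

\title{Stabilisers of boundary points of the fine curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bowden, Hensel and Webb identified the stabilisers of those points
  in the Gromov boundary of the fine curve graph which come from
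  measured foliations or geodesic laminations. We prove a structure
  theorem for the stabiliser of an arbitrary boundary point. Its
  non-hyperbolic elements form an open normal subgroup with trivial or
  infinite cyclic quotient. Its image in the mapping class group is
  virtually cyclic, and this persists relative to any finite set of
  points on distinct leaves. As applications, we show that parabolic
  isometries braid their periodic points only inside discs, and we
  obtain a Tits alternative for all groups with unbounded orbits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Stabilisers in the Curve Graph}
The curve graph of a finite type surface is hyperbolic by Masur--Minsky
\cite{MM1}, and its boundary is the space of ending laminations by
Klarreich \cite{Kla}. A main reason why this boundary is useful in
group theory is that its points have small stabilisers: the mapping
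classes fixing an ending lamination form a virtually cyclic group
\cite{MP}.

Let $S$ be a closed connected oriented surface of genus at least one.
The \emph{fine curve graph} $\cd(S)$ of Bowden--Hensel--Webb
\cite{BHW1} has a vertex for each essential simple closed curve. Two
curves are adjacent if they are disjoint (on the torus, if they meet at
most once). This graph is also hyperbolic, but the action of
$\Homeo(S)$ on it is far from discrete. There are parabolic isometries,
and every positive number is a translation length \cite{BHMMW}.

\subsection*{Boundary Points and their Stabilisers}
The main theorem of \cite{BHW} attaches a point of
$\partial_\infty\cd(S)$ to every ending vertical foliation of a
singular flat structure, and to every ending geodesic lamination on a
finitely punctured copy of $S$. It shows that the stabiliser of this
point is the group preserving the foliation or lamination. For these
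points the classical theory can therefore be applied to the stabiliser.

Our goal is to determine the structure of the stabiliser with no
assumption on the boundary point. For $K\subset S$ let $\D(K)$ be the
set of vertices of $\cd(S)$ disjoint from $K$. A continuum $K$ is a
\emph{plaque} of $\xi\in\partial_\infty\cd(S)$ if $\D(K)$ accumulates
at $\xi$. The union of all plaques through a point is a \emph{leaf}.
For example, the leaf segments of the foliations and laminations in
\cite{BHW} are plaques of the associated points.

For a finite set $P\subset S$, let $\Stab(\xi,P)$ be the group of
homeomorphisms preserving both $\xi$ and $P$. Elements of
$\Mcg(S\setminus P)$ may permute the punctures and reverse the
orientation.

\begin{theorem}[Stabilisers]\label{thm:main}
  Let $\xi$ be any point of $\partial_\infty\cd(S)$.
  \begin{enumerate}[i)]
  \item The leaves of $\xi$ partition $S$, and a homeomorphism fixes
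    $\xi$ if and only if it sends plaques of $\xi$ to plaques of $\xi$.
  \item The elements of $\Stab(\xi)$ which do not act hyperbolically
    form an open normal subgroup $\Stab_0(\xi)$. If it is a proper
    subgroup, then
    \[ \Stab(\xi)=\Stab_0(\xi)\rtimes\langle f\rangle \]
    for a hyperbolic element $f$, and every translation length in
    $\Stab(\xi)$ is an integer multiple of that of $f$.
  \item Let $P$ be a finite, possibly empty, set meeting each leaf at
    most once. Then $\Stab_0(\xi)\cap\Stab(\xi,P)$ has finite image in
    $\Mcg(S\setminus P)$. In particular, the image of $\Stab(\xi,P)$
    in $\Mcg(S\setminus P)$ is virtually cyclic.
  \end{enumerate}
\end{theorem}

Part i) is elementary and serves as the language for ii) and iii),
which are the substance of the paper. The condition on $P$ is the
counterpart of the requirement in \cite{BHW} that no pseudo-leaf
contains two cone points of angle $\pi$. It cannot be dropped, since
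points in one complementary region of a lamination can be braided at
will. The same example shows that $\Stab_0(\xi)$ may contain all
homeomorphisms supported in a disc, and we do not attempt to classify
these groups up to isomorphism.

Part iii) is optimal in the following sense.

\begin{theorem}\label{thm:realisation}
  Let $P\subset S$ be finite, and let $H<\Mcg(S\setminus P)$ be a group
  of orientation preserving classes. Then $H$ lies in the image of
  $\Stab(\xi,P)$, for some $\xi$ whose leaves meet $P$ at most once, if
  and only if $H$ has a finite normal subgroup with cyclic quotient.
\end{theorem}

In particular, a Dehn twist can lie in the image of a stabiliser. It
fixes no ending lamination, so iii) cannot be obtained by projecting
$\xi$ to the boundary of the curve graph of $S\setminus P$.

\subsection*{Parabolic Isometries}
Every parabolic isometry fixes a boundary point, and so
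Theorem~\ref{thm:main} restricts its Nielsen--Thurston type relative to
any collection of periodic orbits.

\begin{theorem}\label{thm:parabolic}
  Suppose that $g$ acts parabolically on $\cd(S)$, and let $P$ be any
  finite $g$-invariant set. Then a positive power of $g$ is isotopic,
  relative to $P$, to a homeomorphism supported in a union of disjoint
  discs. Moreover, an orientation preserving class in $\Mcg(S)$
  contains a parabolic element if and only if it has finite order.
\end{theorem}

On the torus, statements of this kind translate into bounded deviation
theorems by work of Guih\'eneuf--Militon \cite{GM}, who also asked
about parabolics in Dehn twist classes. See \cite{ATG,Dav,CK} for
bounded deviations on the torus, and Guih\'eneuf--Tal \cite{GT} for the
identity class in higher genus. Our proof does not use rotation theory.

\subsection*{A Tits Alternative}
The alternative in \cite{BHW} concerns groups containing a Thurston
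representative of a pseudo-Anosov class. Hensel--Le Roux \cite{HLR}
prove one for subgroups of $\Homeo_0(T^2)$ containing a hyperbolic
element. In both, a group without free subgroups is shown to virtually
preserve a structure on the surface. We obtain an algebraic conclusion,
under a weaker hypothesis.

\begin{corollary}\label{cor:tits}
  Let $G<\Homeo(S)$ have unbounded orbits in $\cd(S)$. Then either $G$
  contains a non-abelian free group, or $G$ has a finite index subgroup
  of the form $N$ or $N\rtimes\mathbb{Z}$, where $N<\Homeo_0(S)$
  contains no hyperbolic element.
\end{corollary}

\subsection*{Earlier Work and Methods}
The closest result to ii) that we know of is in \cite{HLR}: two
hyperbolic elements of $\Homeo_0(T^2)$ with the same attracting point
have homothetic rotation sets, and the ratio is that of their
translation lengths. By ii), this ratio is rational. Their proof rests
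on a metric version of the WPD property, which Choi \cite{Choi}
established independently for pseudo-Anosov maps in every genus.
Lemma~\ref{lem:bounded} below is a statement of the same type.

The sets $\D(K)$, the notion of size, the use of branched covers and
the idea of a Target Lemma all come from \cite{BHW}. Our Target Lemma
is proved with bicorns \cite{PS,Ras} instead of a flat structure.

For ii), we conjugate the stabiliser by high powers of a hyperbolic
element, and obtain in the limit a locally compact group acting on a
quotient of $S$. Collapsing dynamically trivial continua is a familiar
device (compare \cite{dCP}), and Lemma~\ref{lem:gap} imitates the
classical construction of one-parameter subgroups \cite{MZ}.

For iii), we show that the mapping class of a non-hyperbolic element of
the stabiliser has sublinear word growth. The main estimate is modelled
on the bounded geodesic image theorem \cite{MM2}, of which \cite{HLR}
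contains a fine version for the torus.

\section{Background}

From now on a \emph{curve} is an essential simple closed curve, and a
\emph{disc} is a closed topological disc. We fix a base curve $\alpha$
and a disjoint parallel curve $\alpha^+$.

\subsection{Hyperbolic geometry}
A \emph{neighbourhood} of a boundary point $\xi$ will mean a subset of
$\cd(S)$ containing $\{x:(x\cdot\xi)_\alpha>r\}$ for some $r$. We use
the following standard facts, which do not require properness; see
\cite{DSU} and \cite[Section~3]{CCMT}.
\begin{enumerate}[(H1)]
\item Given a neighbourhood $U$ of $\xi$ and $r>0$, there is a
  neighbourhood $V$ of $\xi$ with this property: if $x$ is within $r$
  of a geodesic with both endpoints in $V$, then $x\in U$, and every
  geodesic from $\alpha$ or $\alpha^+$ through $x$ ends in $U$.
\item An isometry $h$ changes Gromov products based at $\alpha$ by at
  most $d(\alpha,h\alpha)$.
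\item There is a homogeneous quasimorphism
  $b\colon\Stab(\xi)\to\mathbb{R}$, the \emph{Busemann quasimorphism},
  such that $|b(h)|$ is the asymptotic translation length of $h$. It is
  positive exactly on the hyperbolic elements with attracting point
  $\xi$. The function
  $2(h\alpha\cdot\xi)_\alpha-d(\alpha,h\alpha)-b(h)$ is bounded on
  $\Stab(\xi)$.
\item Suppose $b(f)>0$. Then $f^{-n}\zeta$ converges to the repelling
  point of $f$ for every boundary point $\zeta\neq\xi$. There is a
  constant $c_f$ such that every $h\in\Stab(\xi)$ satisfies
  $d(f^n\alpha,hf^n\alpha)\leq|b(h)|+c_f$ for all large $n$.
\end{enumerate}

\subsection{Inessential sets and size}\label{subsec:size}
Give $S$ a metric of constant curvature, and let $\wt S$ be its
universal cover. A compact set $K\subset S$ is \emph{inessential} if it
lies in the interior of a finite union of disjoint discs. The next
facts follow by filling in the holes of small subsurface
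neighbourhoods.

A compact set is inessential if and only if some neighbourhood of it
contains no curve. Hence a disjoint union of two inessential sets is
inessential. The set $\D(K)$ is non-empty if $K$ is inessential, and
has diameter at most $2$ otherwise. In particular, plaques are
inessential.

A continuum $K$ is inessential if and only if it is the image of a
continuum in $\wt S$ which is disjoint from its non-trivial translates.
We call the latter a \emph{lift} of $K$, and its diameter the
\emph{size} $|K|$. In this case there are discs $N_j\supset K$, each in
the interior of the previous one, with
\[ |N_j|\to|K| \quad\text{and}\quad \D(K)=\bigcup_j\D(N_j). \]
Their intersection is the \emph{filling} $K^\bullet$, the union of $K$
and its holes. It satisfies $\D(K^\bullet)=\D(K)$.

The size of a curve is the supremum of the sizes of its subarcs. For a
homeomorphism $h$, the size $|hK|$ is bounded in terms of $h$ and
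$|K|$, since lifts of $h$ are uniformly continuous.

\begin{lemma}\label{lem:size}
  For every $B$ there is $R$ such that:
  \begin{enumerate}[(a)]
  \item every curve of size at most $B$ is within $R$ of $\alpha$;
  \item for every inessential continuum $K$ with $|K|\leq B$, some
    curve in $\D(K)$ is within $R$ of $\alpha$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (a) is \cite[Lemma~4.7]{BHW}, applied to a flat structure
  without cone angles $\pi$. For (b), put $K$ in the interior of a disc
  of size at most $B+1$, and move $\alpha$ off $K$ by a homeomorphism
  supported in this disc. The new curve has size at most
  $|\alpha|+2B+2$, so (a) applies.
\end{proof}

\subsection{Bicorns}
A \emph{bicorn} of two transverse curves is a curve made of one subarc
of each. We need the following consequence of Rasmussen's theorem
\cite{Ras}, given by \cite[Lemma~4.2]{BHW} and the remark after it:
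a non-separating bicorn of two non-separating curves lies uniformly
close to any geodesic joining them in $\cd(S)$. We first remove the
side conditions.

\begin{lemma}\label{lem:bicorn}
  There is a constant $c$ with the following property. If a curve
  $\gamma$ is cut into two arcs $a,a'$, and if $\beta\in\D(a)$ and
  $\beta'\in\D(a')$, then $\gamma$ is within $c$ of every geodesic
  from $\beta$ to $\beta'$.
\end{lemma}
\begin{proof}
  Every component of $S\setminus\beta$ contains a non-separating curve.
  So $a$ extends to a non-separating curve $\eta$ disjoint from
  $\beta$. Likewise $a'$ extends to a non-separating curve $\eta'$
  disjoint from $\beta'$, and we can take $\eta,\eta'$ transverse. Then
  $\gamma$ is a bicorn of $\eta$ and $\eta'$, and we are done if it is
  non-separating.

  Otherwise, cut $\eta$ at its intersections with $a'$, and close up
  each piece along $a'$. The mod $2$ homology classes of these loops
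  add up to $[\eta]\neq0$, so one of them is a non-separating bicorn
  $\gamma'$. Every piece other than $a$ has interior disjoint from
  $\gamma$. Hence $\gamma'$ lies in the closure of one side of
  $\gamma$, and $d(\gamma,\gamma')\leq2$.
\end{proof}

\begin{lemma}\label{lem:closing}
  Let $K,K'$ be inessential continua such that a lift of $K$ meets two
  lifts of $K'$. Let $\mathcal{A}\subset\D(K)$ and
  $\mathcal{A}'\subset\D(K')$ be finite. Then there is a curve of size
  at most $2(|K|+|K'|+2)$ which is within $c$ of every geodesic from a
  point of $\mathcal{A}$ to a point of $\mathcal{A}'$.
\end{lemma}
\begin{proof}
  Enlarge $K,K'$ to discs $N,N'$ which still miss the curves of
  $\mathcal{A},\mathcal{A}'$ respectively, increasing each size by at
  most $1$. Take two points in one lift of $N$ which lie in different
  lifts of $N'$. Join their images in $S$ by arcs $a_0\subset N$ and
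  $a_0'\subset N'$. A lift of $a_0$ then joins two different lifts of
  $a_0'$. It has a subarc which also does so, and whose interior misses
  all lifts of $a_0'$. The image of this subarc, closed up along
  $a_0'$, is simple and essential. Apply Lemma~\ref{lem:bicorn} to it.
\end{proof}

\section{Plaques and the Target Lemma}

Fix $\xi\in\partial_\infty\cd(S)$. We will work with the following
approximate version of plaques.

\begin{definition}
  Let $V$ be a neighbourhood of $\xi$. An inessential continuum $K$ is
  a \emph{$V$-plaque} if $\D(K)$ meets $V$. It is \emph{$V$-deep} if
  $\D(K)\subset V$.
\end{definition}

Thus a plaque is a $V$-plaque for every $V$. Since $V$ contains two
disjoint curves, all sufficiently small discs are $V$-plaques. So are
the subarcs of curves sufficiently close to $\xi$, and by
Lemma~\ref{lem:size} these provide $V$-plaques of every size. Every
$V$-plaque $K$ lies in the interior of a disc which is a $V$-plaque of
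size at most $|K|+1$.

The next lemma says that a large approximate plaque hits every curve
which is not close to $\xi$.

\begin{lemma}[Target Lemma]\label{lem:target}
  For every neighbourhood $U$ of $\xi$ there are a neighbourhood $V$
  and a number $B$ such that every $V$-plaque of size at least $B$ is
  $U$-deep.
\end{lemma}
\begin{proof}
  Choose $V$ as in (H1) with $r=2c$. Cover $S$ by round discs
  $\Delta_1,\dots,\Delta_m$ of size at most $1$, each of which is a
  $V$-plaque and misses $\alpha$ or $\alpha^+$. Put $B=m+1$.

  Let $K$ be a $V$-plaque with $|K|\geq B$, and let $\beta\in\D(K)$. A
  lift of $K$ meets more than $m$ lifts of our discs, and hence two
  lifts of the same $\Delta_i$. Pick
  \[ \beta'\in\D(K)\cap V,\qquad \eta\in\D(\Delta_i)\cap V,\qquad
    \alpha'\in\D(\Delta_i)\cap\{\alpha,\alpha^+\}. \]
  By Lemma~\ref{lem:closing}, a single curve is within $c$ of both
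  $[\alpha',\beta]$ and $[\eta,\beta']$. So $[\alpha',\beta]$ passes
  within $2c$ of a geodesic with endpoints in $V$, and $\beta\in U$.
\end{proof}

\begin{lemma}\label{lem:pair}
  For every $B$ there is a neighbourhood $V$ of $\xi$ such that, for
  any $V$-plaques $K,K'$ of size at most $B$, a lift of $K$ meets at
  most one lift of $K'$. In particular $K\cup K'$ is inessential.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:size} and (H1), we can choose $V$ so that geodesics
  with endpoints in $V$ stay more than $c$ away from all curves of size
  at most $4B+4$. Now apply Lemma~\ref{lem:closing}. If $K$ and $K'$
  intersect, then the union of two intersecting lifts is disjoint from
  its translates, which gives the last claim.
\end{proof}

Parts (c) and (d) of the next statement prove
Theorem~\ref{thm:main}~i).

\begin{proposition}\label{prop:plaques}
  \begin{enumerate}[(a)]
  \item Let $K_n$ be inessential continua of bounded size, and suppose
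    that there are $\beta_n\in\D(K_n)$ with $\beta_n\to\xi$. Then any
    Hausdorff limit of lifts of the $K_n$ is a lift of a plaque.
  \item Every plaque is contained in plaques of arbitrarily large size.
  \item The union of two intersecting plaques is a plaque.
  \item A homeomorphism fixes $\xi$ if and only if it sends plaques to
    plaques.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (a) Let $\wt K$ be the limit and $K$ its image in $S$. Given a
  neighbourhood $U$, take $V$ and $B\geq\sup|K_n|$ as in the Target
  Lemma. Shrink $V$ so that Lemma~\ref{lem:pair} holds for $B+1$.

  If $L$ is a $V$-plaque with $|L|\leq B$, then $\wt K$ meets at most
  one lift of $L$. Otherwise, for large $n$ a lift of $K_n$ would meet
  two lifts of a disc neighbourhood of $L$, contrary to
  Lemma~\ref{lem:pair}. Taking $L$ to be a point shows that $\wt K$ is
  disjoint from its translates. Taking $|L|=B$ shows that $K\cup L$ is
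  inessential, so that
  \[ \emptyset\neq\D(K\cup L)\subset\D(K)\cap U. \]
  As $U$ was arbitrary, $K$ is a plaque.

  (b) Let $K$ be a plaque and $B>|K|+1$. Choose $\beta_n\in\D(K)$
  converging to $\xi$, and discs $N_n\supset K$ of size at most $|K|+1$
  missing $\beta_n$. Attach to $N_n$ an arc which runs to $\beta_n$ and
  then along $\beta_n$. Since $|\beta_n|\to\infty$, for large $n$ we can
  stop the arc when the union has size exactly $B$. This union is
  inessential and misses a parallel copy of $\beta_n$. By (a), a
  subsequence converges to a plaque of size $B$ containing $K$.

  (c) Let $K,K'$ be intersecting plaques and $U$ a neighbourhood. By
  (b) and the Target Lemma there is a $U$-deep plaque $L\supset K$. By
  Lemma~\ref{lem:pair}, some curve misses $L\cup K'$. It lies in
  $\D(K\cup K')\cap U$.

  (d) A homeomorphism $h$ maps the plaques of $\xi$ bijectively to
  those of $h\xi$, which gives one implication. Conversely, suppose
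  that all plaques of $h\xi$ are plaques of $\xi$. For every
  neighbourhood $U$ of $h\xi$, some plaque $K$ of $h\xi$ is $U$-deep.
  Since $\D(K)$ accumulates at $\xi$, we get $h\xi=\xi$.
\end{proof}

\section{Translation Lengths in a Stabiliser}

In this section we prove Theorem~\ref{thm:main}~ii), in the following
form.

\begin{theorem}\label{thm:busemann}
  For every $\xi$, the Busemann quasimorphism $b$ on $G=\Stab(\xi)$ is
  a continuous homomorphism with discrete image.
\end{theorem}

We may assume that there is $f\in G$ with $b(f)>0$. Write $\xi^+=\xi$,
and let $\xi^-$ be the repelling point of $f$.

\subsection{Collapsing cells}
A \emph{cell} is a continuum which is a plaque of both $\xi^+$ and
$\xi^-$. Choose disjoint neighbourhoods $U^+$ of $\xi^+$ and $V^-$ of
$\xi^-$, and let $V^+$ and $B$ be given by the Target Lemma for $U^+$.
Then
\begin{equation}\label{eq:cells}
  |K|<B \quad\text{whenever $K$ is both a $V^+$-plaque and a
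    $V^-$-plaque.}
\end{equation}
By \eqref{eq:cells} and Proposition~\ref{prop:plaques}, Hausdorff
limits of cells are cells, and so are unions of two intersecting cells.
Hence lying in a common cell is a closed equivalence relation on $S$.
Each class is itself a cell: it is the limit of cells containing larger
and larger finite parts of a countable dense subset.

The quotient $Z$ is compact and metrisable. Fix a metric $d_Z$, and let
$\pi\colon S\to Z$ be the projection. Since the fibres are connected,
preimages of continua are continua. Every fibre lies in the interior of
a disc of size at most $B+1$, and so do all nearby fibres. By
compactness there is $\epsilon_0>0$ such that, for $Y\subset Z$,
\begin{equation}\label{eq:lebesgue}
  \operatorname{diam}Y\leq3\epsilon_0
  \ \Longrightarrow\
  \pi^{-1}Y\text{ lies in a disc of size at most }B+1.
\end{equation}

\begin{lemma}\label{lem:equicontinuity}
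  For all $R,\epsilon>0$ there are $r,\delta>0$ with the following
  property. If $u\in G$ satisfies $d(\alpha,u\alpha)\leq R$ and
  $(u\xi^-\cdot\xi^-)_\alpha\geq r$, then
  \[ d_Z(\pi x,\pi y)<\delta\ \Longrightarrow\
    d_Z(\pi ux,\pi uy)<\epsilon. \]
\end{lemma}
\begin{proof}
  Otherwise we find counterexamples $u_n,x_n,y_n$ with
  $u_n\xi^-\to\xi^-$, where $x_n$ and $y_n$ converge to points $x,y$ of
  a cell $K$. Let $K_n$ be the union of $K$ with shortest segments from
  $x$ to $x_n$ and from $y$ to $y_n$. For large $n$ it is inessential,
  and any given curve of $\D(K)$ lies in $\D(K_n)$. So there are
  $\beta_n^\pm\in\D(K_n)$ converging to $\xi^\pm$.

  By (H2), also $u_n\beta_n^\pm\to\xi^\pm$. Hence $|u_nK_n|<B$ for
  large $n$ by \eqref{eq:cells}, and a subsequence of $u_nK_n$
  converges to a cell by Proposition~\ref{prop:plaques}. Along it we
  have $d_Z(\pi u_nx_n,\pi u_ny_n)\to0$, a contradiction.
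\end{proof}

\subsection{Renormalisation}
For $h\in G$ put $h_n=f^{-n}hf^n$. By (H4) we have $h_n\xi^-\to\xi^-$,
and $d(\alpha,h_n\alpha)\leq|b(h)|+c_f$ for large $n$. Fix a
non-principal ultrafilter $\omega$ on $\mathbb{N}$, and define
\[ \rho(h)(\pi x)=\lim_\omega\pi(h_nx). \]
By Lemma~\ref{lem:equicontinuity}, this is a well-defined map
$Z\to Z$, with a modulus of continuity depending only on an upper bound
for $|b(h)|$. The same lemma shows that the limit is uniform in $x$,
and that $\rho(hh')=\rho(h)\rho(h')$. We thus obtain a homomorphism
\[ \rho\colon G\to\Homeo(Z), \qquad\text{with}\quad \rho(f)\pi=\pi f. \]
For $u\in\Homeo(Z)$ let $\|u\|=\max_z d_Z(z,uz)$, and let
$G_R=\{h\in G:|b(h)|\leq R\}$.

\begin{lemma}\label{lem:proper}
  Each $\rho(G_R)$ has compact closure in $\Homeo(Z)$. There is $R_0$
  such that $\|\rho(h)\|<\epsilon_0$ implies $h\in G_{R_0}$.
\end{lemma}
\begin{proof}
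  The set $\rho(G_R)$ is equicontinuous and closed under inversion, so
  the first claim follows from Arzel\`a--Ascoli.

  Cut $\alpha$ into $m$ arcs whose images in $Z$ have diameter at most
  $\epsilon_0$. If $\|\rho(h)\|<\epsilon_0$, then for some $n$ the map
  $\pi h_n$ is uniformly $\epsilon_0$-close to $\pi$. By
  \eqref{eq:lebesgue}, the curve $h_n\alpha$ consists of $m$ arcs of
  size at most $B+1$. Lemma~\ref{lem:size} now bounds
  $d(\alpha,h_n\alpha)$ independently of $h$, and this distance is at
  least $|b(h_n)|=|b(h)|$.
\end{proof}

The next proof is the usual construction of a character on a two-ended
locally compact group.

\begin{lemma}\label{lem:hom}
  The quasimorphism $b$ is a homomorphism.
\end{lemma}
\begin{proof}
  Let $H$ be the closure of $\rho(G)$, and let
  $O=\{u\in H:\|u\|<\epsilon_0\}$. By Lemma~\ref{lem:proper}, the open
  set $O$ lies in the compact set $\overline{\rho(G_{R_0})}$. So $H$ is
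  locally compact and has a left Haar measure $\mu$.

  Let $\kappa$ be the defect of $b$. Put $G^+=\{h:b(h)\geq0\}$ and
  $H^+=\overline{\rho(G^+)}$. The sets $G^+$ and $hG^+$ agree outside
  $G_{|b(h)|+\kappa}$. Hence $H^+$ and $\rho(h)H^+$ agree outside the
  compact set $\overline{\rho(G_{|b(h)|+\kappa})}$. Therefore
  \[ \chi(h)=\int_H\big(\mathbf{1}_{H^+}-\mathbf{1}_{\rho(h)H^+}\big)\,d\mu \]
  is finite, and bounded on every $G_R$. Left invariance of $\mu$ makes
  $\chi$ a homomorphism.

  Let $n$ be large, so that $f^{2n}G^+\subset G^+$. Any $h$ with
  $\rho(h)\in\rho(f^n)O$ satisfies $|b(h)-nb(f)|\leq R_0+\kappa$, and
  so lies in $G^+\setminus f^{2n}G^+$. The open set $\rho(f^n)O$ is
  thus contained in $H^+\setminus\rho(f^{2n})H^+$, which shows
  $\chi(f)>0$.

  Scale $\mu$ so that $\chi(f)=b(f)$. Every element of $G$ is a power
  of $f$ times an element of $G_{b(f)+\kappa}$. So $\chi-b$ is bounded.
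  Being homogeneous, it vanishes.
\end{proof}

\begin{lemma}\label{lem:gap}
  If $\|\rho(h)\|$ is small enough, then $b(h)=0$.
\end{lemma}
\begin{proof}
  Suppose that $u_j=\rho(g_j)$ converges to the identity, while
  $b(g_j)\neq0$. We will construct a cell whose image in $Z$ is not a
  point.

  Choose $0<\delta\leq\epsilon_0$ so that the elements of
  $\rho(G_{R_0})$ map sets of diameter at most $2\delta$ to sets of
  diameter at most $\epsilon_0$. We may assume $\|u_j\|<\delta$, and so
  $|b(g_j)|\leq R_0$. Since $b$ is unbounded on the powers of $g_j$,
  Lemma~\ref{lem:proper} gives a least $n_j\geq1$ with
  $\|u_j^{n_j}\|\geq\delta$. Then $\|u_j^i\|\leq2\delta$ for
  $0\leq i\leq n_j$. Pick $z_j$ with
  $d_Z(z_j,u_j^{n_j}z_j)\geq\delta$, and put
  \[ Y_j=\{u_j^iz_j:0\leq i\leq n_j\}. \]
  For every $l\in\mathbb{Z}$ the set $u_j^lY_j$ has diameter at most
  $2\delta$. Consecutive points of $Y_j$ are at most $\|u_j\|$ apart,
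  so a subsequence of $Y_j$ converges to a continuum $Y$ of diameter at
  least $\delta$.

  Given $m\in\mathbb{Z}$ and $j$, choose $l$ with
  $f^mg_j^{-l}\in G_{R_0}$. Then
  \[ \rho(f)^mY_j=\rho(f^mg_j^{-l})\,u_j^lY_j \]
  has diameter at most $\epsilon_0$. The same therefore holds for
  $\rho(f)^mY$. By \eqref{eq:lebesgue}, the continuum $K=\pi^{-1}Y$ is
  inessential and $|f^mK|\leq B+1$ for all $m\in\mathbb{Z}$. By
  Lemma~\ref{lem:size}, every $f^{-m}\alpha$ lies uniformly close to
  $\D(K)$. So $K$ is a cell and $Y$ is a point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:busemann}]
  By Lemma~\ref{lem:hom}, $b$ is a homomorphism. Suppose that it takes
  pairwise distinct values on a sequence $g_j\in G_1$. By
  Lemma~\ref{lem:proper}, there are $i\neq j$ with
  $\|\rho(g_ig_j^{-1})\|$ as small as we like. This contradicts
  Lemma~\ref{lem:gap}, so the image of $b$ is discrete.

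  A homeomorphism close to the identity keeps $\alpha$ disjoint from
  $\alpha^+$. Thus $|b|\leq2$ near the identity of $G$, and a
  homomorphism to $\mathbb{R}$ with this property is continuous.
\end{proof}

\section{Mapping Classes in a Stabiliser}

Throughout this section, $P$ is a finite set meeting each leaf of $\xi$
at most once, and the base curve $\alpha$ is chosen disjoint from $P$.
We will prove:

\begin{theorem}\label{thm:finite-order}
  If $g\in\Stab(\xi,P)$ is not hyperbolic, then its class
  $[g]\in\Mcg(S\setminus P)$ has finite order.
\end{theorem}

Mapping class groups are virtually torsion-free, so their torsion
subgroups are finite. Together with Theorem~\ref{thm:busemann}, this
gives Theorem~\ref{thm:main}~iii).

Fix a left-invariant word metric $d_M$ on $\Mcg(S\setminus P)$. By
Farb--Lubotzky--Minsky \cite{FLM}, every class $\phi$ of infinite order
has positive stable length $\lim\frac1n d_M(1,\phi^n)$. We will show
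that the stable length of $[g]$ is zero.

The idea is that a deep disc cuts $\alpha$ into arcs which define a
marking of $S\setminus P$. Applying $g^k$ to the disc changes the
marking by $[g]^k$, up to an error which does \emph{not} depend on $k$.
If a disc stays deep for $n$ steps and has bounded size at the start
and at the end, then $[g]^n$ has length $O(n/k)$.

\subsection{The branched cover}
Regard $S$ as an orbifold with cone points of order $2$ at $P$. Let
$\Gamma$ be its fundamental group and $\wt S_P$ its universal cover, a
hyperbolic or Euclidean plane. Homeomorphisms preserving $P$ lift to
$\wt S_P$, and the resulting map $\Mcg(S\setminus P)\to\Out(\Gamma)$ is
injective (see \cite{MH}, and \cite{FM} for $P=\emptyset$).

A \emph{$P$-disc} is a disc containing at most one point of $P$, and
none on its boundary. The components of its preimage in $\wt S_P$ are
called its \emph{elevations}. They are discs covering it with degree at
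most $2$, and we call their diameter its \emph{$P$-size}. The $P$-size
of an arc in $S\setminus P$ is defined in the same way.

The next lemma is the only place where the hypothesis on $P$ is used
directly.

\begin{lemma}\label{lem:P-disc}
  For every $B$ there are $B^*$ and a neighbourhood $V$ of $\xi$ such
  that the union of any two intersecting (possibly equal) $V$-plaques
  of size at most $B$ lies in the interior of a $P$-disc of $P$-size at
  most $B^*$.
\end{lemma}
\begin{proof}
  Otherwise, take counterexamples $K_n,K_n'$ with $B^*\to\infty$ and
  $V$ shrinking to $\xi$. By Proposition~\ref{prop:plaques}, a
  subsequence of $K_n\cup K_n'$ converges to a plaque $K$. The filling
  $K^\bullet$ is also a plaque, so it contains at most one point of
  $P$. Hence $K$ lies in the interior of a $P$-disc. This disc contains
  $K_n\cup K_n'$ far along the subsequence, a contradiction.
\end{proof}

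\begin{lemma}\label{lem:bounded}
  Given $R$, let $\mathcal{Q}$ be the set of $h\in\Stab(\xi,P)$ with
  $d(\alpha,h\alpha)\leq R$. There is $B$ such that $|h\Delta|<B$ for
  all $h\in\mathcal{Q}$ and all sufficiently small round discs
  $\Delta$. The image of $\mathcal{Q}$ in $\Mcg(S\setminus P)$ is
  finite.
\end{lemma}
\begin{proof}
  Let $U$ be a neighbourhood of $\xi$ missing the ball of radius $R+1$
  about $\alpha$. Take $V,B$ from the Target Lemma, and shrink $V$ so
  that Lemma~\ref{lem:P-disc} holds for $B$. By (H2) there is a
  neighbourhood $V'$ with $hV'\subset V$ for all $h\in\mathcal{Q}$.

  A small round disc $\Delta$ is a $V'$-plaque and misses $\alpha$ or
  $\alpha^+$. So for $h\in\mathcal{Q}$, the disc $h\Delta$ is a
  $V$-plaque which is not $U$-deep. Hence $|h\Delta|<B$, and $h\Delta$
  lies in a $P$-disc of $P$-size at most $B^*$.

  Join a point $x\in\wt S_P$ to its images under a finite generating
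  set of $\Gamma$ by paths, and cut these into pieces which project
  into small round discs. Any lift of $h$ maps each piece to a set of
  diameter at most $B^*$. Choose the lift which maps $x$ into a fixed
  compact fundamental domain. The induced automorphism of $\Gamma$ then
  sends the generators into a finite set independent of $h$.
\end{proof}

\subsection{Markings from discs}
A \emph{disc system} is a union $A$ of one or two disjoint $P$-discs.
For a curve $\zeta$ disjoint from $P$ we define a simplicial graph
$\Lambda(A,\zeta)$ with an action of $\Gamma$. Its vertices are the
elevations of the discs of $A$. Two distinct vertices are adjacent if
they are joined by a lift of a component of $\zeta\setminus A$.

Choose one component of $\zeta\setminus A$ for each $\Gamma$-orbit of
edges, and let $\Theta$ be the union of $A$ and these arcs. In the
complement of $A\cup P$ the arcs are disjoint, essential and pairwise
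non-parallel. So their number is bounded by a constant $e_0$ depending
only on $S$ and $|P|$. In particular $\Lambda(A,\zeta)$ is locally
finite, and $\Gamma$ acts properly on it. Up to homeomorphisms of
$(S,P)$ there are only finitely many possibilities for $\Theta$.

We call $\Lambda(A,\zeta)$ a \emph{marking} if it is connected, and we
identify equivariantly isomorphic markings. In this case the preimage
$\wt\Theta\subset\wt S_P$ of $\Theta$ is connected. Hence every
complementary region of $\Theta$ is an open disc with at most one point
of $P$, and every complementary region of $\wt\Theta$ is bordered by at
most $4e_0$ arcs.

A homeomorphism $h$ of $(S,P)$ sends $\Lambda(A,\zeta)$ to
$\Lambda(hA,h\zeta)$. This is the same graph, with the action of
$\Gamma$ twisted by the automorphism induced by $h$. So
$\Mcg(S\setminus P)$ acts on markings, with finitely many orbits. Pick
orbit representatives $\Lambda_1,\dots,\Lambda_s$. For each marking
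$\Lambda$, pick a mapping class $\mk(\Lambda)$ which sends one of them
to $\Lambda$.

\begin{lemma}\label{lem:lipschitz}
  There is a function $F$ with the following property. Let
  $\Lambda,\Lambda'$ be markings and $\phi$ a mapping class. If there
  is an equivariant $L$-Lipschitz map from the vertices of
  $\phi\Lambda$ to those of $\Lambda'$, then
  $d_M(\phi\,\mk(\Lambda),\mk(\Lambda'))\leq F(L)$.
\end{lemma}
\begin{proof}
  It suffices to show that only finitely many classes $\psi$ admit such
  a map $\psi\Lambda_i\to\Lambda_j$. This is an $L$-Lipschitz map
  $u\colon\Lambda_i\to\Lambda_j$ with
  $u(\gamma v)=\psi_*(\gamma)u(v)$. Fix a vertex $v$. After changing
  $\psi_*$ by an inner automorphism, $u(v)$ is one of two fixed
  vertices. For a generator $\gamma$ of $\Gamma$, the element
  $\psi_*(\gamma)$ moves $u(v)$ by at most $L\,d(v,\gamma v)$. By
  properness, this leaves finitely many possibilities.
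\end{proof}

We abbreviate $\mk(A)=\mk(\Lambda(A,\alpha))$.

\begin{lemma}[Marking Lemma]\label{lem:marking}
  There is a constant $C$, depending only on $S$, $P$ and the choices
  above, with the following property. For every $g\in\Stab(\xi,P)$ and
  $k\geq1$ there is a neighbourhood $W$ of $\xi$ such that the
  statements below hold. Here a disc system is called \emph{deep} if
  each of its discs is $W$-deep.
  \begin{enumerate}[(a)]
  \item If $A$ is deep, then $\Lambda(A,\alpha)$ is a marking.
  \item If $A,gA,\dots,g^nA$ are all deep, then
    \[ d_M\big([g]^n\mk(A),\mk(g^nA)\big)\leq C(n/k+1). \]
  \item If $A$ is a deep $P$-disc, then $d_M(1,\mk(A))$ is bounded in
    terms of the $P$-size of $A$.
  \item Let $A,A'$ be deep $P$-discs, and let $A''$ be a disc system
    with $\partial A''\subset A\cup A'\subset A''$. Then $A''$ is deep,
    and $d_M(\mk(A),\mk(A''))$ is bounded in terms of the $P$-size of
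    $A'$ alone.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Apply the Target Lemma to a neighbourhood not containing $\alpha$,
  and obtain $V_0$ and $B_0$. Increase $B_0$ so that
  $|g^j\alpha|\leq B_0$ for $0\leq j\leq k$. Let $W\subset V_0$ satisfy
  Lemma~\ref{lem:P-disc} for $B_0$, and miss the ball of radius $1$
  about $\alpha$.

  Any arc $\sigma$ disjoint from a deep system $A$ is a $W$-plaque.
  Indeed, $\sigma\cup A$ is inessential, and every curve missing it
  lies in $W$.

  (a) Since $W$ misses the unit ball about $\alpha$, each disc of $A$
  meets $\alpha$, and no curve is disjoint from $A\cup\alpha$. An arc
  disjoint from $A\cup\alpha$ is a $W$-plaque, of size less than $B_0$
  by the Target Lemma. By Lemma~\ref{lem:P-disc} it cannot join two
  points of $P$.

  Hence every connected subsurface neighbourhood of $A\cup\alpha$ with
  boundary missing $P$ is the complement of the interiors of some
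  $P$-discs. So it has connected preimage in $\wt S_P$. The preimage of
  $A\cup\alpha$ is the union of the translates of finitely many
  continua, and disjoint translates are a definite distance apart.
  Therefore it is connected as well, and so is $\Lambda(A,\alpha)$.

  (b) Let $A$ be any deep system and $0\leq j\leq k$. We claim that the
  identity on vertices is an $L$-Lipschitz map
  $\Lambda(A,g^j\alpha)\to\Lambda(A,\alpha)$, where $L$ depends only on
  $e_0$.

  Let $\tau$ and $e$ be components of $g^j\alpha\setminus A$ and
  $\alpha\setminus A$ respectively. Their compact subarcs are
  $W$-plaques of size at most $B_0$. By Lemma~\ref{lem:P-disc}, two
  such subarcs which intersect lie in a common $P$-disc. It follows
  that a lift $\wt\tau\subset\wt S_P$ of $\tau$ meets at most two lifts
  of $e$.

  Let $\Theta$ be the configuration chosen for $\Lambda(A,\alpha)$.
  Then $\wt\tau$ meets at most $2e_0$ arcs of $\wt\Theta$, and so at
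  most $4e_0$ complementary regions. The vertices and arcs bordering
  these regions form a connected subgraph of $\Lambda(A,\alpha)$ with
  at most $16e_0^2$ edges. It contains the vertices at both ends of
  $\wt\tau$, which proves the claim.

  Now suppose that $A$ and $g^jA$ are deep, and apply the claim to
  $g^jA$. Since $\Lambda(g^jA,g^j\alpha)=[g]^j\Lambda(A,\alpha)$,
  Lemma~\ref{lem:lipschitz} gives
  \[ d_M\big([g]^j\mk(A),\mk(g^jA)\big)\leq F(L)=:C. \]
  Part (b) follows by using this at most $n/k+1$ times.

  (c) Lifts of subarcs of $\alpha$ have bounded diameter in $\wt S_P$.
  Let $v$ be an elevation of $A$ meeting a fixed compact fundamental
  domain. The elements of $\Gamma$ which send $v$ to itself or to a
  neighbour lie in a finite set, depending only on a bound for the
  $P$-size of $A$. So only finitely many markings occur.

  (d) Each disc of $A''$ contains $A$ or $A'$, so $A''$ is deep.
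  Inclusion defines an equivariant map from the vertices of
  $\Lambda(A,\alpha)$ to those of $\Lambda(A'',\alpha)$. Let $\wt e$ be
  a closed lifted arc defining an edge of $\Lambda(A,\alpha)$. It meets
  exactly two elevations of $A$. As it has bounded diameter, the number
  of elevations of $A'$ that it meets is bounded in terms of the
  $P$-size of $A'$.

  Either $\wt e$ lies in one vertex of $\Lambda(A'',\alpha)$, or it
  meets the boundary of every vertex that it meets. Since
  $\partial A''\subset A\cup A'$, it meets boundedly many vertices in
  both cases. These span a connected subgraph. So our map has bounded
  Lipschitz constant, and Lemma~\ref{lem:lipschitz} applies.
\end{proof}

\subsection{Sublinear growth}
A disc which stays deep for a long time and is bounded at both ends
need not exist. When it does not, we combine a growing disc with a
shrinking one. This is possible because the forward and backward orbits
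of $\alpha$ converge to the same boundary point.

\begin{proof}[Proof of Theorem~\ref{thm:finite-order}]
  Write $\alpha_m=g^m\alpha$. If $d(\alpha,\alpha_m)$ does not tend to
  infinity, then by Lemma~\ref{lem:bounded} two different powers of $g$
  define the same mapping class, and we are done. Otherwise, (H3) shows
  that $\alpha_m$ and $g^m\alpha^+$ converge to $\xi$ as
  $|m|\to\infty$.

  Fix $k$, and take $W$ from the Marking Lemma. We will show that $[g]$
  has stable length at most $3C/k$, which suffices.

  For any neighbourhood $V$, the subarcs of all but finitely many
  $\alpha_m$ are $V$-plaques. The subarcs of the remaining $\alpha_m$
  have bounded size and bounded $P$-size. So the Target Lemma and
  Lemma~\ref{lem:P-disc} give:
  \begin{enumerate}[(1)]
  \item there is $B>|\alpha|$ such that every subarc of any $\alpha_m$
    of size at least $B$ is $W$-deep;
  \item the $P$-size of a subarc of any $\alpha_m$ is bounded in terms
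    of its size, independently of $m$.
  \end{enumerate}
  Choose $B_1\geq B$ so that $g$ and $g^{-1}$ map arcs of size at most
  $B$ to arcs of size at most $B_1$. Call a subarc $J$ of some
  $\alpha_m$ \emph{$n$-persistent for $g$} if
  \[ |J|\leq B_1 \quad\text{and}\quad |g^iJ|\geq B
    \text{ for } 0\leq i\leq n. \]

  For $B'>B_1$ and large $m>0$, choose a subarc $I\subset\alpha_m$ of
  size $B'$. Let $t=t(B',m)$ be maximal such that $|g^{-i}I|\geq B$ for
  $0\leq i\leq t$. Since $|\alpha|<B$, we have $t<m$. The arc
  $g^{-t}I\subset\alpha_{m-t}$ is $t$-persistent for $g$.

  \smallskip\noindent
  \emph{Case 1: for some $B'$, the numbers $t(B',m)$ are unbounded.}
  Let $A$ be a thin disc around $g^{-t}I$, disjoint from $P$. By (1),
  the discs $A,\dots,g^tA$ are deep. By (2), we can take $A$ so thin
  that the $P$-sizes of $A$ and $g^tA$ are bounded independently of
  $m$. Parts (b) and (c) of the Marking Lemma give
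  \[ d_M(1,[g]^t)\leq Ct/k+O(1) \]
  for arbitrarily large $t$. So the stable length is at most $C/k$. The
  same argument applies if the analogous numbers for $g^{-1}$ are
  unbounded.

  \smallskip\noindent
  \emph{Case 2: for every $B'$, these numbers are bounded in $m$, both
    for $g$ and for $g^{-1}$.}
  Fix $n$. If $B'$ is large enough, then none of $g,\dots,g^n$ maps an
  arc of size at most $B_1$ to one of size $B'$. Hence $t(B',m)\geq n$,
  while $m-t(B',m)\to\infty$. We therefore find arcs
  $J\subset\alpha_l$ and $J'\subset\alpha_{-l'}$, with $l,l'$ as large
  as we like, which are $n$-persistent for $g$ and for $g^{-1}$
  respectively.

  Let $A$ and $A'$ be thin discs around $J$ and $g^{-n}J'$, with
  transverse boundaries. We take them disjoint from $P$, and from
  $g^l\alpha^+$ and $g^{-l'-n}\alpha^+$ respectively. Their sizes are
  bounded independently of $l,l'$. By (1), the discs $g^iA$ and $g^iA'$
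  are deep for $0\leq i\leq n$. By (2), we may assume that the
  $P$-sizes of $A$ and $g^nA'$ are bounded independently of $n$.

  Take $l,l'$ so large that Lemma~\ref{lem:P-disc} applies to $A$ and
  $A'$. If these discs are disjoint, put $A''=A\cup A'$. Otherwise
  their union lies in a $P$-disc, and we let $A''$ be its filling. In
  both cases $A''$ is a disc system with
  $\partial A''\subset A\cup A'\subset A''$, and $g^iA''$ is deep for
  $0\leq i\leq n$.

  Write $\approx$ for equality up to a distance bounded independently
  of $n$, and $\sim$ for equality up to distance $C(n/k+1)$. The
  Marking Lemma gives
  \begin{align*}
    [g]^n &\approx [g]^n\mk(A) \sim \mk(g^nA) \approx \mk(g^nA'') \\
          &\sim [g]^n\mk(A'') \approx [g]^n\mk(A') \sim \mk(g^nA')
            \approx 1.
  \end{align*}
  The first and last steps use (c), and each $\sim$ uses (b). The third
  and fifth steps use (d), the added disc being $g^nA'$ and $A$
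  respectively. Thus $d_M(1,[g]^n)\leq3Cn/k+O(1)$, as required.
\end{proof}

\section{Applications and Examples}

\subsection{Arbitrary finite sets}
If several points of $P$ lie on one leaf, the only new phenomenon is
braiding inside discs.

\begin{lemma}\label{lem:discs}
  Let $P$ be any finite set, and let $P_1,\dots,P_r$ be its non-empty
  intersections with leaves of $\xi$. There are disjoint discs $N_i$
  with $N_i\cap P=P_i\subset\operatorname{int}N_i$, such that every
  $h\in\Stab(\xi)$ fixing $P$ pointwise preserves $\bigcup N_i$ up to
  isotopy relative to $P$.
\end{lemma}
\begin{proof}
  Choose plaques $K_i\supset P_i$. Their fillings are plaques on
  distinct leaves, so they are disjoint and $K_i^\bullet\cap P=P_i$.
  Let $N_i$ be a disc far along the nested sequence for $K_i$ from
  Section~\ref{subsec:size}. Going further along the sequence does not
  change its isotopy class relative to $P$.

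  Given $h$, the same construction for the plaques $K_i\cup hK_i$ gives
  disjoint discs $M_i$ with $M_i\cap P=P_i$. We may assume that $N_i$
  and $hN_i$ lie in the interior of $M_i$. Then both are isotopic to
  $M_i$ relative to $P$.
\end{proof}

\begin{proof}[Proof of the first claim of Theorem~\ref{thm:parabolic}]
  Let $\xi$ be the boundary point fixed by $g$, and let $P'$ contain
  one point of each $P_i$. By Theorem~\ref{thm:finite-order}, a power
  $h$ of $g$ fixes $P$ pointwise and is trivial in
  $\Mcg(S\setminus P')$. By Lemma~\ref{lem:discs}, after an isotopy
  relative to $P$ it fixes each $\partial N_i$ pointwise. Its
  restriction to the exterior of the discs becomes trivial when the
  boundary components are capped with once-punctured discs. So this
  restriction is a product of boundary twists
  \cite[Proposition~3.19]{FM}, and $h$ is isotopic relative to $P$ to a
  map supported in slightly larger discs.
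\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tits}]
  Suppose that $G$ has no non-abelian free subgroup. By the
  classification of actions on hyperbolic spaces
  \cite[Section~3]{CCMT}, a subgroup $G'$ of index at most $2$ fixes a
  boundary point $\xi$. By Theorem~\ref{thm:main}, the group
  $N=G'\cap\Stab_0(\xi)\cap\Homeo_0(S)$ is normal in $G'$ and has
  finite index in $G'\cap\Stab_0(\xi)$. If $G'$ has no hyperbolic
  element, then $N$ has finite index in $G$. If $f\in G'$ is
  hyperbolic, then $N\rtimes\langle f\rangle$ has finite index in $G$.
\end{proof}

\subsection{Realising groups of mapping classes}

\begin{proof}[Proof of Theorem~\ref{thm:realisation}]
  The condition is necessary by Theorem~\ref{thm:main}. Conversely, let
  $H$ be generated by a finite normal subgroup $E$ and a class $\phi$.
  By Nielsen realisation \cite{Ker}, we can regard $E$ as a group of
  homeomorphisms of $(S,P)$. The class $\phi$ then has a representative
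  $f_0$ normalising $E$ \cite{MH}. (On the unpunctured torus, use
  linear maps.)

  The map $f_0$ descends to a homeomorphism $\bar f_0$ of
  $\bar S=S/E$. It preserves the set $\Sigma$ consisting of the branch
  points and the image of $P$. After an isotopy relative to $\Sigma$,
  it fixes five further points. Let $\bar Q$ be the union of these
  points and $\Sigma$.

  The point pushes of one of the new points include independent
  pseudo-Anosov classes of $\bar S\setminus\bar Q$ \cite{Kra}. So there
  is a pseudo-Anosov point push $\psi$ whose attracting lamination is
  not sent by $\bar f_0$ to its repelling one. For large $n$ the class
  of $\bar f_0\psi^n$ is then pseudo-Anosov. Its Thurston
  representative $\bar f$ is isotopic to $\bar f_0$ relative to
  $\Sigma$.

  Lifting this isotopy gives a representative $f$ of $\phi$ which
  normalises $E$, and is pseudo-Anosov relative to the preimage $Q$ of
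  $\bar Q$. Hence $f$ acts hyperbolically on $\cd(S)$ \cite{BHW1}. A
  power of $f$ commutes with $E$, so $\langle E,f\rangle$ fixes the
  attracting point $\xi$ of $f$. The image of this group is $H$.

  Finally, if a leaf of $\xi$ contained two points of $Q$, then by
  Lemma~\ref{lem:discs} a power of $f$ would be reducible on
  $S\setminus Q$. So each leaf meets $P\subset Q$ at most once.
\end{proof}

\subsection{Constructing parabolics}
The last construction is in the spirit of the examples of
Koropecki--Tal \cite{KT}, which are supported in an unbounded open
disc.

\begin{proof}[Proof of the second claim of Theorem~\ref{thm:parabolic}]
  A class containing a parabolic element has finite order, by the first
  claim with $P=\emptyset$. Conversely, realise a class of finite order
  by a periodic map $e$, and run the previous construction with
  $H=E=\langle e\rangle$.

  Let $\bar\lambda$ be the attracting geodesic lamination of $\bar f$
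  on $\bar S\setminus\bar Q$. Its preimage $\lambda$ is the attracting
  lamination of $f$, so it is minimal and filling on $S\setminus Q$. By
  \cite[Theorem~1.1 and Section~4]{BHW}, it defines a boundary point
  $\xi_\lambda$ which is fixed by all homeomorphisms preserving
  $\lambda$, and which has the leaf segments of $\lambda$ among its
  plaques. The segments of any half-leaf have unbounded size.
  Otherwise $\lambda$, being their limit, would be inessential by
  Proposition~\ref{prop:plaques}(a).

  Choose pairwise disjoint discs in
  $\bar S\setminus(\bar Q\cup\bar\lambda)$ which follow longer and
  longer segments of a boundary half-leaf, closer and closer to it.
  They lift to discs $A_j\subset S\setminus\lambda$ with
  $|A_j|\to\infty$, whose $E$-translates are pairwise disjoint.

  On $A_j$ take a flow which fixes $\partial A_j$ and has a source
  whose basin is the whole interior. Slow it down so that it moves
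  points by less than $1/j$ up to time one. Extending $E$-equivariantly,
  and by the identity elsewhere, we get a continuous flow on $S$. Its
  time-one map $g$ commutes with $e$ and fixes $\lambda$ pointwise.

  The map $g$ is a uniform limit of elements of $\Stab(\xi_\lambda)$
  supported in finitely many disjoint discs, and each of these fixes a
  curve. By Theorem~\ref{thm:busemann}, $g$ is not hyperbolic. On the
  other hand, powers of $g$ map arbitrarily small round discs to discs
  of arbitrarily large size. By Lemma~\ref{lem:bounded}, $g$ is not
  elliptic. So $g$ is parabolic, and $eg$ is a parabolic element
  isotopic to $e$.
\end{proof}

\end{document}
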